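\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A short proof of sharp effective equidistribution of closed geodesics in compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jung, Park and Zenz on the rate of equidistribution of closed geodesics on a compact hyperbolic surface. Closed geodesics are detected as geodesic loops with a small corner. The Fourier expansion of the angular cutoff leads to Selberg's pre-trace formula in all weights, where the test function can be estimated by its supremum. No estimates for triple products or conical functions are needed. The proof uses only two derivatives of the test function, and it reduces the loss $e^{\epsilon T}$ in the error term to at most $T$.
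\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a compact oriented hyperbolic surface with area measure $\mu$. We write $l(\gamma)$ for the length of an oriented closed geodesic $\gamma$, and $\gamma_0$ for the primitive geodesic underlying it. By a theorem of Bowen \cite{Bowen}, the closed geodesics of length less than $T$ equidistribute in $X$ as $T\to\infty$. The rate depends on the eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of $-\Delta$, which we write as $\lambda_j=\frac14+t_j^2$ with $t_j\in[0,\infty)\cup i(0,\frac12]$. We prove the following.

\begin{theorem}\label{thm:main}
Let $X$ be a compact hyperbolic surface.
\begin{enumerate}
\item For all $f\in C^2(X)$ and $T\gg_X1$,
\[
\frac{\sum_{l(\gamma)<T}\int_{\gamma_0}f\,ds}{\sum_{l(\gamma)<T}\int_{\gamma_0}1\,ds}
=\frac{\int_Xf\,d\mu}{\mathrm{Vol}(X)}
+\|f\|_{C^2}\,O_X\left(\max\left\{e^{(-\frac12+\Im(t_1))T},\,Te^{-\frac14T}\right\}\right).
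\]
The factor $T$ may be dropped unless $3/16$ is an eigenvalue.
\item If $\lambda_1<3/16$, then some $f\in C^\infty(X)$ with $\int_Xf\,d\mu=0$ satisfies
\[
\left|\frac{\sum_{l(\gamma)<T}\int_{\gamma_0}f\,ds}{\sum_{l(\gamma)<T}\int_{\gamma_0}1\,ds}\right|\gg e^{(-\frac12+\Im(t_1))T}
\qquad\text{as }T\to\infty.
\]
\end{enumerate}
\end{theorem}

This contains the main theorem of Jung, Park and Zenz \cite[Theorem 1.1]{JPZ}. Their part (1) has $e^{\epsilon T}$ in place of $T$ and $\|f\|_{C^{D(\epsilon)}}$, with $D(\epsilon)\sim20/\epsilon$, in place of $\|f\|_{C^2}$. Their part (2) assumes that $\lambda_1$ is simple. The proof of their statement is complete by the end of Section~\ref{sec:equi}; the appendix serves only to remove the simplicity assumption.

\subsection{Background}
The spectral approach to counting closed geodesics is due to Huber \cite{Huber} and Selberg, and it gives the error term $O(e^{3T/4})$ recalled in \eqref{eq:PGT} below. Margulis \cite{Margulis} and Bowen \cite{Bowen} obtained equidistribution by dynamical methods. Margulis, Mohammadi and Oh \cite{MMO} proved an exponential rate, with an unspecified exponent, for a class of geometrically finite manifolds.

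Zelditch \cite{Zelditch} brought period integrals into the trace formula by integrating the diagonal of an automorphic kernel against an eigenfunction; see also Bir\'o \cite{Biro1}. In this way he obtained the exponents of Theorem~\ref{thm:main} when $f$ is a fixed eigenfunction. The passage to arbitrary smooth $f$ was made in \cite{JPZ}.

\subsection{Revisiting the twisted trace formula and structure of the proof}
For a radial kernel, the contribution of $\gamma$ to the twisted trace is an average of $f$ over curves equidistant from $\gamma$. In \cite{JPZ} this average is inverted for each eigenfunction, at a cost that is exponential in the eigenparameter. The loss is then recovered by a uniform triple product estimate, based on the asymptotics of conical functions, and by a cancellation among residues. We do not reprove that estimate, which is of independent interest. We avoid the inversion instead.

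A geodesic loop homotopic to $\gamma$ has a corner at its base point, and the turning angle $\theta$ vanishes exactly when the base point lies on $\gamma$. We therefore multiply the radial kernel by $\cos^{2n}(\theta/2)$, which concentrates the average within distance about $n^{-1/2}$ of $\gamma$. Put $x=e^T$, and smooth the length cutoff at scale $\delta$. The proof has three steps.
\begin{enumerate}
\item[(i)] By Taylor's theorem, the normalized geometric side equals $\sum_{l(\gamma)<T}\int_{\gamma_0}f\,ds$ up to $O(x/n+\delta x+x^{3/4})$.
\item[(ii)] The angular factor involves about $n^{1/2}$ Fourier modes $e^{im\theta}$. The Mellin transform of the spectral weight in mode $m$ differs from that in mode $0$ by a rational factor of modulus one on the critical line. Bounding $f$ by its supremum, we find that the large eigenvalues contribute about $n^{1/2}x^{1/2}\delta^{-1/2}$. All these errors are $O(x^{3/4})$ for $n\asymp\delta^{-1}\asymp x^{1/4}$.
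\item[(iii)] The small eigenvalues contribute finitely many powers of $x$, with coefficients depending on $n$ and $\delta$. We do not estimate these coefficients directly. The quantity being approximated does not depend on $n$ or $\delta$, and this forces the relevant coefficients to converge.
\end{enumerate}
Section~\ref{sec:trace} gives the trace formula, Section~\ref{sec:uniform} carries out (ii), and Section~\ref{sec:equi} carries out (i) and (iii).

Several ingredients are borrowed. The twisted trace, and the differential equation in Section~\ref{subsec:sharp}, are Zelditch's \cite{Zelditch}. Detecting closed geodesics by almost closed orbits goes back to Margulis, and Erlandsson and Souto \cite[Appendix]{ES} combine loops with a small corner and mixing to reprove Huber's asymptotic. Kernels of nonzero weight and their transforms are classical \cite{Fay,Hejhal}. For $m=0$, Proposition~\ref{prop:uniform} is a smoothed local average in the hyperbolic circle problem, of the kind studied in \cite{PR,Biro2}. Step (iii) is the dyadic comparison familiar from Campanato's work \cite{Campanato}. The appendix follows an idea of Bryant \cite{Bryant}.

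\subsection*{Notations}
Implied constants may depend on $X$. We use the norm $\|f\|_{C^2}=\sup|f|+\sup|\nabla f|+\sup|\nabla^2f|$ and put
\[
\mu_\gamma(f)=\int_{\gamma_0}f\,ds,\qquad \Psi_f(x)=\sum_{e^{l(\gamma)}<x}\mu_\gamma(f),\qquad s_j=\tfrac12-it_j .
\]
Thus $\lambda_j=s_j(1-s_j)$. The finite set $\mathcal E=\{s_j:0<\lambda_j<\frac14\}$ lies in $(\frac12,1)$, and its elements are the numbers $\frac12+\Im(t_j)$ for these $j$. The upward vertical line $\Re(s)=\sigma$ is denoted by $(\sigma)$.

\section{Preliminary}
\subsection{Hyperbolic plane}
We use the disc model $\mathbb D=G/K$, where $G=\mathrm{SU}(1,1)/\{\pm1\}$ and $K$ consists of the rotations $k_\alpha=\pm\mathrm{diag}(e^{i\alpha/2},e^{-i\alpha/2})$. Write $X=\Gamma\backslash\mathbb D$, and regard functions on $X$ as right $K$-invariant functions on $\Gamma\backslash G$. Closed geodesics correspond to the nontrivial conjugacy classes $\{\gamma\}$ of $\Gamma$.

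Define smooth functions $N\colon G\to[1,\infty)$ and $\theta\colon G\to\mathbb R/2\pi\mathbb Z$ by
\[
g=\pm\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad a^2=N(g)e^{i\theta(g)}.
\]
Then $N(g)=\cosh^2\frac12d(0,g0)$ and $\theta(k_\alpha gk_\beta)=\theta(g)+\alpha+\beta$. We take the Haar measure $dg=d\mu\,dk$ with $K$ of mass one. Its push-forward under $N$ is $4\pi\,dN$.

\subsection{Orthonormal eigenbases}
Consider the left-invariant complex vector fields
\[
E=a\partial_b+\bar b\,\partial_{\bar a},\qquad \bar E=\bar a\,\partial_{\bar b}+b\,\partial_a,\qquad W=\tfrac12[E,\bar E],
\]
and the Casimir operator $\Omega=\bar EE+W^2+W=E\bar E+W^2-W$. A function has \emph{weight} $m\in\mathbb Z$ if $F(gk_\alpha)=e^{im\alpha}F(g)$, or equivalently $WF=mF$. The field $E$ raises weights by one, $\bar E$ lowers them by one, and $\Omega=\Delta$ in weight $0$.

We use the following standard description of the spectrum; see \cite[\S2.7]{Bump} or \cite{Fay}. The weight $m$ subspace of $L^2(\Gamma\backslash G)$ has an orthonormal basis $\mathcal B_m$ of smooth functions with $\Omega F=r_F(r_F-1)F$. Apart from the constant function, which occurs only for $m=0$, the parameters $r_F$ are
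\begin{itemize}
\item the numbers $s_j$, once for each $j\ge1$;
\item the integers $1\le k\le|m|$, where the multiplicity of $k$ is the dimension of the space of holomorphic $k$-differentials on $X$, and so is $O(k)$.
\end{itemize}
Indeed, for $m\ge0$ the operator $E$ maps the eigenspaces of weight $m$ injectively to weight $m+1$, except that it kills constants. The orthogonal complement of the image is $\ker\bar E$, which consists of the holomorphic $(m+1)$-differentials. Negative weights follow by complex conjugation.

We take $\mathcal B_0=\{\phi_j\}_{j\ge0}$ to be real-valued. From Weyl's law we need only
\begin{equation}\label{eq:Weyl}
\#\{j:|t_j|\le R\}\ll R^2\qquad(R\ge1).
\end{equation}

\subsection{Mellin transform and gamma function}
Fix a smooth non-increasing function $\varrho$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\delta\le1$ let $\psi(y)=\varrho((y-1)/\delta)$. The Mellin transform $M\psi(s)=\int_0^\infty\psi(y)y^{s-1}dy$ is holomorphic for $\Re(s)>0$. Integrating by parts once, or four times, gives
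\begin{equation}\label{eq:Mpsi}
M\psi(s)\ll|s|^{-1}(1+\delta|s|)^{-3}\qquad(\tfrac18\le\Re(s)\le2).
\end{equation}
We use Stirling's formula in the form $|\Gamma(\sigma+iy)|\asymp(1+|y|)^{\sigma-1/2}e^{-\pi|y|/2}$, valid for bounded $\sigma$ at a fixed distance from the poles.

\subsection{Weighted geodesic length sum}
The prime geodesic theorem \cite{Randol}, \cite[Theorem 10.5]{Iwaniec} states that
\begin{equation}\label{eq:PGT}
\Psi_1(x)=x+\sum_{0<\lambda_j<3/16}\frac{x^{s_j}}{s_j}+O(x^{3/4})\qquad(x\ge1).
\end{equation}
Here the non-primitive geodesics contribute $O(x^{1/2})$. It follows that, for $x\ge1$ and $h\ge0$,
\begin{equation}\label{eq:short}
\Psi_1(x)\ll x,\qquad \sum_{e^{l(\gamma)}<x}l(\gamma_0)e^{-l(\gamma)}\ll\log2x,\qquad \Psi_1(x+h)-\Psi_1(x-h)\ll h+x^{3/4}.
\end{equation}

\section{A twisted trace formula with an angular cutoff}\label{sec:trace}
For a closed geodesic $\gamma$, we use coordinates $(t,u)$ on $\mathbb D$. Here $t$ is arc length along the axis of $\gamma$, and $u=\sinh\rho$, where $\rho$ is the signed distance to the axis. In these coordinates
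\begin{equation}\label{eq:Fermi}
d\mu=dt\,du,\qquad \Delta=\partial_u(1+u^2)\partial_u+(1+u^2)^{-1}\partial_t^2 .
\end{equation}
Given a function $f$ on $X$, and writing $l=l(\gamma)$, set
\[
I_\gamma(u)=\frac12\int_0^{l(\gamma_0)}\bigl(f(t,u)+f(t,-u)\bigr)\,dt,\qquad N_\gamma(u)=\cosh^2\tfrac l2+u^2\sinh^2\tfrac l2 .
\]
Note that $I_\gamma(0)=\mu_\gamma(f)$. Finally, put
\[
\Theta_{m,r}(s)=\frac{\Gamma(s-r)\Gamma(s-1+r)}{\Gamma(s+m)\Gamma(s-m)},\qquad p_{n,m}=4^{-n}\binom{2n}{n+m}.
\]

\begin{theorem}\label{thm:trace}
Let $f\in C(X)$ have mean zero and let $x\ge1$. Define
\begin{equation}\label{eq:Tr}
\Tr_m(x)=\sum_{F\in\mathcal B_m}h_m(r_F)\langle fF,F\rangle,\qquad h_m(r)=\frac{4\pi}{2\pi i}\int_{(2)}\Theta_{m,r}(s)\,M\psi(s)\left(\frac x4\right)^sds .
\end{equation}
Then for every integer $n\ge0$,
\begin{equation}\label{eq:trace}
\sum_{|m|\le n}p_{n,m}\Tr_m(x)=\sum_{\{\gamma\}}\int_{\mathbb R}\psi\left(\frac{4N_\gamma(u)}x\right)\frac{I_\gamma(u)\,du}{\bigl(1+u^2\tanh^2\frac{l(\gamma)}2\bigr)^{n}} .
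\end{equation}
\end{theorem}

\subsection{Selberg/Harish-Chandra transform}
\begin{lemma}\label{lem:transform}
If $F\in\mathcal B_m$, $r=r_F$ and $\Re(s)>1$, then
\[
\int_GF(gh)\,N(h)^{-s}e^{-im\theta(h)}\,dh=4\pi\,\Theta_{m,r}(s)F(g).
\]
\end{lemma}
\begin{proof}
Call the integral $\Lambda(s)$. It is holomorphic for $\Re(s)>1$, so we may assume that $s$ is real and large. The function $P_s=N^{-s}e^{-im\theta}=a^{-s-m}\bar a^{-s+m}$ has weight $-m$, and
\[
EP_s=-(s-m)\frac{\bar b}{\bar a}P_s,\qquad \bar EP_s=-(s+m)\frac baP_s,\qquad \bar E\left(\frac{\bar b}{\bar a}\right)=1 .
\]
Since $|b/a|^2=1-N^{-1}$, we obtain
\[
\Omega P_s=s(s-1)P_s-(s^2-m^2)P_{s+1}.
\]
The left-invariant derivatives of $F$ are bounded, and those of $P_s$ are $O_{s,m}(N^{-s})$. We may therefore move $\Omega$ from $F$ to $P_s$ in the integral, which gives
\[
(s+m)(s-m)\Lambda(s+1)=(s-r)(s-1+r)\Lambda(s).
\]
The function $\Theta_{m,r}$ satisfies the same recursion, so $\Lambda/\Theta_{m,r}$ has period $1$ for large $s$.

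As $s\to\infty$, the probability measures $\frac{s-1}{4\pi}N(h)^{-s}dh$ concentrate on $K$, where $F(gh)e^{-im\theta(h)}=F(g)$. Hence $s\Lambda(s)\to4\pi F(g)$. Since $s\,\Theta_{m,r}(s)\to1$, the periodic quotient equals $4\pi F(g)$.
\end{proof}

\subsection{The spectral side}
Let $\kappa_m=\psi(4N/x)e^{-im\theta}\in C_c^\infty(G)$. The operator sending $F$ to $g\mapsto\int_GF(gh)\kappa_m(h)\,dh$ has the smooth kernel $\sum_{\gamma\in\Gamma}\kappa_m(g^{-1}\gamma g')$ on the compact manifold $\Gamma\backslash G$, so it is of trace class. It annihilates all weights other than $m$. By Mellin inversion and Lemma~\ref{lem:transform}, it multiplies $F\in\mathcal B_m$ by $h_m(r_F)$. Composing with multiplication by $f$ and taking the trace, we get
\[
\Tr_m(x)=\int_{\Gamma\backslash G}f(g)\sum_{\gamma\in\Gamma}\kappa_m(g^{-1}\gamma g)\,dg .
\]
By the binomial theorem, $\sum_mp_{n,m}e^{-im\theta}=\cos^{2n}(\theta/2)$. The left side of \eqref{eq:trace} is therefore the same integral with $\kappa_m$ replaced by $\kappa=\psi(4N/x)\cos^{2n}(\theta/2)$.

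\subsection{The geometric side}
The identity contributes nothing, because $f$ has mean zero. The function $\kappa$ is invariant under conjugation by $K$, so $\kappa(g^{-1}\gamma g)$ depends only on $z=g0$. The centralizer of $\gamma\ne1$ is $\langle\gamma_0\rangle$, and the usual unfolding shows that the class $\{\gamma\}$ contributes
\[
\int_{\langle\gamma_0\rangle\backslash\mathbb D}f(z)\,\kappa(g^{-1}\gamma g)\,d\mu(z).
\]
The displacement formula $\sinh\frac12d(z,\gamma z)=\sinh\frac l2\cosh\rho$ \cite[Theorem 7.35.1]{Beardon} gives $N(g^{-1}\gamma g)=N_\gamma(u)$. The trace of $g^{-1}\gamma g$ is $2\Re(a)=\pm2\cosh\frac l2$, so
\[
\cos^2\frac\theta2=\frac{\Re(a)^2}{|a|^2}=\frac{\cosh^2\frac l2}{N_\gamma(u)}=\frac1{1+u^2\tanh^2\frac l2}.
\]
Both expressions are even in $u$ and independent of $t$. Integrating over $0\le t<l(\gamma_0)$ proves Theorem~\ref{thm:trace}.\qed

\section{Uniform estimates in the weight}\label{sec:uniform}

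\begin{proposition}\label{prop:uniform}
Let $f\in C(X)$ have mean zero and $\sup|f|\le1$. For $m\in\mathbb Z$ and $0<\delta\le1$ there are numbers $c_{m,\delta}(s)$, $s\in\mathcal E$, independent of $x$, such that
\[
\Tr_m(x)=\sum_{s\in\mathcal E}c_{m,\delta}(s)\,x^s+O\bigl(x^{5/8}+m^4x^{1/8}\bigr)\qquad(x\ge\delta^{-4}).
\]
The implied constant depends only on $X$. In weight zero,
\begin{equation}\label{eq:c0}
c_{0,\delta}(s)=4^{1-s}\pi\,M\psi(s)\frac{\Gamma(2s-1)}{\Gamma(s)^2}\sum_{j:\,s_j=s}\langle f,\phi_j^2\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We have $|\langle fF,F\rangle|\le1$, and the constant function contributes zero. The parameters $r_F$ and the function $\Theta_{m,r}$ depend only on $|m|$, so we may assume $m\ge0$. The dependence on $m$ is through a single rational factor:
\[
\Theta_{m,r}(s)=B_m(s)\,\Theta_{0,r}(s),\qquad B_m(s)=\prod_{q=0}^{m-1}\frac{s-1-q}{s+q}.
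\]
We have $|s-1-q|\le|s+q|$ for $\Re(s)\ge\frac12$, and $|s-1-q|\le|s+q+1|$ for $\Re(s)>0$. Hence
\begin{equation}\label{eq:B}
|B_m(s)|\le1\quad(\Re(s)\ge\tfrac12),\qquad |B_m(s)|\le\frac{|s+m|}{|s|}\quad(\Re(s)>0).
\end{equation}
For fixed $m$ and $r$, we have $\Theta_{m,r}(s)=O(|s|^{-1})$ at infinity in vertical strips. By \eqref{eq:Mpsi}, we may therefore shift the contour in \eqref{eq:Tr}.

\medskip\noindent\emph{Case 1: $r=s_j$ with $t_j\ge1$.}
Shift to $(\frac18)$, crossing simple poles at $s=\frac12\pm it_j$. The residues of $\Theta_{0,r}$ there are $\Gamma(\pm2it_j)/\Gamma(\frac12\pm it_j)^2\ll t_j^{-1/2}$. By \eqref{eq:B}, \eqref{eq:Mpsi} and \eqref{eq:Weyl}, the poles contribute in total
\[
\ll x^{1/2}\sum_{t_j\ge1}t_j^{-3/2}(1+\delta t_j)^{-3}\ll x^{1/2}\delta^{-1/2}\le x^{5/8}.
\]
For $s=\frac18+iy$, Stirling's formula gives
\[
\Theta_{0,r}(s)\ll\frac{(1+|y|)^{3/4}\,e^{-\pi\max\{t_j-|y|,0\}}}{\bigl((1+|y-t_j|)(1+|y+t_j|)\bigr)^{7/8}}\le e^{-\pi\max\{t_j-|y|,0\}},
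\]
because one of $|y\pm t_j|$ is at least $|y|$. By \eqref{eq:Weyl}, the sum of this bound over $j$ is $O(|s|^2)$. So the shifted integrals contribute in total
\[
\ll x^{1/8}\int_{\mathbb R}\frac{|s|+m}{(1+\delta|s|)^3}\,dy\ll x^{1/8}(\delta^{-2}+m\delta^{-1})\le x^{5/8}+mx^{3/8}.
\]
The last term is at most $x^{1/2}$ if $m\le x^{1/8}$, and at most $m^3x^{1/8}$ otherwise.

\medskip\noindent\emph{Case 2: $r=s_j$ with $j\ge1$ and $|t_j|<1$.}
There are finitely many such $j$. Fix $\sigma\in(\frac12,\frac58]$ smaller than every element of $\mathcal E$, and shift to $(\sigma)$. The only possible pole crossed is a simple one at $s=s_j$, when $s_j\in\mathcal E$. Its residue is $x^{s_j}$ times a number independent of $x$. These residues define $c_{m,\delta}$ and give \eqref{eq:c0}. On the new line $|\Theta_{m,r}(s)|\le|\Theta_{0,r}(s)|\ll|s|^{-1}$, so the integral is $O(x^{5/8})$.

\medskip\noindent\emph{Case 3: $r=k\in\{1,\dots,m\}$.}
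Here
\[
\Theta_{m,k}(s)=\frac1{s+k-1}\prod_{q=k}^{m-1}\frac{s-1-q}{s+q}.
\]
This is holomorphic for $\Re(s)>0$, and the telescoping used in \eqref{eq:B} bounds it there by $(1+m)/|s|$. Shifting to $(\frac18)$ gives $h_m(k)\ll mx^{1/8}$. There are $O(m^2)$ such terms, counted with multiplicity, so they contribute $O(m^3x^{1/8})$.
\end{proof}

\section{Effective equidistribution of closed geodesics}\label{sec:equi}
We deduce Theorem~\ref{thm:main} from the following expansion.

\begin{proposition}\label{prop:expansion}
Let $f\in C^2(X)$ have mean zero. There are numbers $C_s(f)\ll\|f\|_{C^2}$ such that
\[
\Psi_f(x)=\sum_{s\in\mathcal E,\ s>3/4}C_s(f)\,x^s+O\bigl(\|f\|_{C^2}\,x^{3/4}\log2x\bigr)\qquad(x\ge1).
\]
The logarithm may be dropped if $3/4\notin\mathcal E$.
\end{proposition}

In the next two subsections we assume, as we may, that $\|f\|_{C^2}\le1$.

\subsection{Estimate of the geometric side}
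For $n\ge2$ let
\[
Z_n=\int_{\mathbb R}\frac{dv}{(1+v^2)^n}=\sqrt\pi\,\frac{\Gamma(n-\frac12)}{\Gamma(n)}\asymp n^{-1/2}.
\]
The probability measure $d\nu_n=Z_n^{-1}(1+v^2)^{-n}dv$ has second moment $Z_{n-1}/Z_n-1=1/(2n-3)$.

\begin{lemma}\label{lem:geom}
For $n\ge2$, $0<\delta\le1$ and $x\ge1$,
\[
Z_n^{-1}\sum_{|m|\le n}p_{n,m}\Tr_m(x)=\Psi_f(x)+O\bigl(x/n+\delta x+x^{3/4}\bigr).
\]
\end{lemma}
\begin{proof}
Write $l=l(\gamma)$ and $\beta_\gamma=\coth\frac l2$, and substitute $u=\beta_\gamma v$ in \eqref{eq:trace}. The quantity to be estimated becomes $\int S(v)\,d\nu_n(v)$, where
\[
S(v)=\sum_{\{\gamma\}}\psi\left(\frac{(e^l+2+e^{-l})(1+v^2)}x\right)\beta_\gamma I_\gamma(\beta_\gamma v).
\]
Only classes with $e^l<2x$ contribute. Taylor's theorem along the geodesics normal to $\gamma$, together with $|\rho|\le|u|$, gives $|I_\gamma(u)-\mu_\gamma(f)|\le u^2\,l(\gamma_0)$. Also $\beta_\gamma=1+O(e^{-l})$, since $l$ is bounded below by the systole. Therefore
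\[
\beta_\gamma I_\gamma(\beta_\gamma v)=\mu_\gamma(f)+O\bigl(l(\gamma_0)(v^2+e^{-l})\bigr).
\]
By \eqref{eq:short}, replacing $\beta_\gamma I_\gamma(\beta_\gamma v)$ with $\mu_\gamma(f)$ changes $S(v)$ by $O(xv^2+\log2x)$.

The factor $\psi$ equals $1$ if $e^l<x/(1+v^2)-3$, and equals $0$ if $e^l\ge(1+\delta)x$. It thus agrees with the indicator of $e^l<x$ outside the range $x-h\le e^l<x+h$, where $h=x(v^2+\delta)+3$. Using \eqref{eq:short} again, we find
\[
S(v)=\Psi_f(x)+O\bigl(xv^2+\delta x+x^{3/4}\bigr).
\]
Integration against $\nu_n$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:expansion}}
\mbox{}

\smallskip\noindent\emph{Step 1: Approximation on dyadic ranges.}
For an integer $k\ge0$, take $\delta=2^{-k/4}$ and $n=\lceil2^{k/4}\rceil+1$. Let $2^k\le x\le2^{k+2}$. Then $x\ge\delta^{-4}$ and $n\asymp\delta^{-1}\asymp x^{1/4}$. The binomial weights satisfy
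\[
\sum_mp_{n,m}=1,\qquad \sum_mp_{n,m}m^4=\frac{3n^2-n}4 .
\]
When we insert Proposition~\ref{prop:uniform} into Lemma~\ref{lem:geom}, the total error is therefore
\[
\ll n^{1/2}\bigl(x^{5/8}+n^2x^{1/8}\bigr)+x/n+\delta x+x^{3/4}\ll x^{3/4}.
\]
Setting $b_k(s)=Z_n^{-1}\sum_mp_{n,m}c_{m,\delta}(s)$, which does not depend on $x$, we obtain
\begin{equation}\label{eq:local}
\Psi_f(x)=\sum_{s\in\mathcal E}b_k(s)\,x^s+O(x^{3/4})\qquad(2^k\le x\le2^{k+2}),
\end{equation}
uniformly in $k$.

\medskip\noindent\emph{Step 2: Comparison of consecutive ranges.}
The finitely many functions $y^s$, $s\in\mathcal E$, are linearly independent on $[1,2]$. So for arbitrary coefficients $a_s$,
\begin{equation}\label{eq:norms}
\max_{s\in\mathcal E}|a_s|\ll\sup_{1\le y\le2}\Bigl|\sum_{s\in\mathcal E}a_sy^s\Bigr| .
\end{equation}
Since $\Psi_f\ll1$ on $[1,2]$, the case $k=0$ of \eqref{eq:local} gives $b_0(s)\ll1$. At $x=2^{k+1}y$ with $1\le y\le2$, formula \eqref{eq:local} holds for both $k$ and $k+1$. Subtracting the two and applying \eqref{eq:norms}, we get
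\[
b_{k+1}(s)-b_k(s)\ll2^{k(3/4-s)} .
\]
We now sum these differences.
\begin{itemize}
\item If $s>\frac34$, then $b_k(s)$ converges to a limit $C_s(f)\ll1$, and $b_k(s)-C_s(f)\ll2^{k(3/4-s)}$.
\item If $s<\frac34$, then $b_k(s)\ll2^{k(3/4-s)}$.
\item If $s=\frac34$, then $b_k(s)\ll k+1$.
\end{itemize}
Substituting these bounds in \eqref{eq:local} with $k=\lfloor\log_2x\rfloor$ proves the proposition.\qed

\subsection{Proof of Theorem~\ref{thm:main}(1)}
Apply Proposition~\ref{prop:expansion} to $f-\mathrm{Vol}(X)^{-1}\int_Xf\,d\mu$ with $x=e^T$. Every $s\in\mathcal E$ is at most $\frac12+\Im(t_1)$, and $3/4\in\mathcal E$ exactly when $3/16$ is an eigenvalue. It remains to divide by $\Psi_1(e^T)$, which is asymptotic to $e^T$ by \eqref{eq:PGT}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{subsec:sharp}
Assume $\lambda_1<3/16$, so that $s_1=\frac12+\Im(t_1)>\frac34$. The function $P=\sum_{\lambda_j=\lambda_1}\phi_j^2$ is not constant. This is clear when $\lambda_1$ is simple, and it is Lemma~\ref{lem:Bryant} in general. Hence some eigenfunction $f$, with eigenvalue $\lambda>0$, satisfies $\langle f,P\rangle\ne0$. From now on implied constants may depend on $f$.

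By Proposition~\ref{prop:expansion} and \eqref{eq:PGT}, it suffices to show that $C_{s_1}(f)\ne0$. Suppose that it vanishes. Then for some $\sigma\in(\frac34,s_1)$,
\begin{equation}\label{eq:contra}
\Psi_f(y)\ll y^\sigma\qquad(y>0).
\end{equation}
We compare the two sides of \eqref{eq:trace} for $n=0$ and $\delta=1$. On the spectral side, Proposition~\ref{prop:uniform} and \eqref{eq:c0} show that $\Tr_0(x)\sim c\,x^{s_1}$ with $c\ne0$.

On the geometric side, \eqref{eq:Fermi} shows that the even function $I_\gamma$ solves $((1+u^2)w')'+\lambda w=0$. Thus $I_\gamma(u)=\mu_\gamma(f)w(u)$, where $w$ is the solution with $w(0)=1$ and $w'(0)=0$. The function $(1+u^2)w'^2+\lambda w^2$ has derivative $-2uw'^2$, so it is largest at $u=0$, and hence $|w|\le1$. We obtain
\[
|\Tr_0(x)|\le\int_{\mathbb R}\Bigl|\sum_{\{\gamma\}}\psi\bigl(4N_\gamma(u)/x\bigr)\mu_\gamma(f)\Bigr|\,du .
\]
For fixed $u$, the factor $\psi$ takes values in $[0,1]$ and is a non-increasing function of $l(\gamma)$. It vanishes unless $e^{l(\gamma)}\ll x/(1+u^2)$, because $N_\gamma(u)\ge(1+u^2)\sinh^2\frac{l(\gamma)}2$. By partial summation and \eqref{eq:contra}, the inner sum is $O(x^\sigma(1+u^2)^{-\sigma})$. Since $\sigma>\frac12$, this gives $\Tr_0(x)\ll x^\sigma$, contradicting $\sigma<s_1$.\qed

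\appendix
\section{Sums of squares over an eigenspace}
The next lemma is needed only when $\lambda_1$ is a multiple eigenvalue. The statement and the idea of its proof come from Bryant's theorem that spheres contain no minimal surface of constant negative curvature \cite{Bryant}.

\begin{lemma}\label{lem:Bryant}
For every eigenvalue $\lambda>0$, the function $\sum_{\lambda_j=\lambda}\phi_j^2$ is not constant.
\end{lemma}
\begin{proof}
Let $\Phi_0=(\phi_j)_{\lambda_j=\lambda}\colon\Gamma\backslash G\to\mathbb C^d$, and suppose that $|\Phi_0|^2$ is a constant $c>0$. Put $\alpha_m=\sqrt{\lambda+m(m+1)}$. Define $\Phi_{m+1}=\alpha_m^{-1}E\Phi_m$ for $m\ge0$, and $\Phi_{-1}=-\overline{\Phi_1}$. For all $m\ge-1$ we then have $E\Phi_m=\alpha_m\Phi_{m+1}$ and $\bar E\Phi_{m+1}=-\alpha_m\Phi_m$. By the Leibniz rule, for $m\ge0$,
\[
\bar EE|\Phi_m|^2=\alpha_m^2\bigl(|\Phi_{m+1}|^2-|\Phi_m|^2\bigr)-\alpha_{m-1}^2\bigl(|\Phi_m|^2-|\Phi_{m-1}|^2\bigr).
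\]
Since $|\Phi_{-1}|=|\Phi_1|$, induction gives $|\Phi_m|^2=c$ for all $m$.

The Hermitian products $Q_{m,q}=\Phi_{m+q}\cdot\overline{\Phi_m}$, $q\ge0$, satisfy
\[
EQ_{m,q}=\alpha_{m+q}Q_{m,q+1}-\alpha_{m-1}Q_{m-1,q+1}.
\]
Fix $q$, and assume that $EQ_{m,q}\to0$ in $C^\infty$ as $m\to\infty$. This holds for $q=0$, because $Q_{m,0}=c$. In each $C^r$-norm we get
\[
\alpha_m\|Q_{m,q+1}\|\le\alpha_{m-1}\|Q_{m-1,q+1}\|+o(1),
\]
and so $\alpha_m\|Q_{m,q+1}\|=o(m)$. As $\alpha_m\ge m$, it follows that $Q_{m,q+1}\to0$ in $C^\infty$, and the assumption holds for $q+1$. Thus $Q_{m,q}\to0$ for every $q\ge1$. At any point $g$, the Gram matrix of the $d+1$ vectors $\Phi_m(g),\dots,\Phi_{m+d}(g)$ therefore tends to $c$ times the identity. This is impossible in $\mathbb C^d$.
\end{proof}

\end{document}
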